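\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Strong factorization and Oda's conjecture]{Strong Factorization for K\"ahler Manifolds Implies Oda's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hironaka's strong factorization problem allows arbitrary nonsingular centers, while Oda's conjecture allows only torus invariant ones. We prove that a positive answer to the first, for compact K\"ahler manifolds, implies the second. We also prove that strong factorization and toroidalization for compact complex manifolds imply their equivariant forms for projective varieties.
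\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:X\dashrightarrow Y$ be a bimeromorphic map of compact complex manifolds. A \emph{strong factorization} of $f$ is a diagram
\begin{equation}\label{SF}
X\xleftarrow{\ \lambda\ }Z\xrightarrow{\ \mu\ }Y,\qquad f=\mu\circ\lambda^{-1},
\end{equation}
in which $\lambda$ and $\mu$ are sequences of blowups with nonsingular centers. The question of its existence goes back to Hironaka \cite{H}.

The standard approach has two steps. The first is the toroidalization problem \cite[Problem 6.2.1]{AKMW}. Given a surjective morphism $\varphi:X\to Y$, it asks for a commutative diagram
\begin{equation}\label{Tor}
\begin{CD}
\widetilde X @>\widetilde\varphi>> \widetilde Y\\
@VVV @VVV\\
X @>\varphi>> Y
\end{CD}
\end{equation}
whose vertical arrows are sequences of blowups with nonsingular centers, and in which $\widetilde\varphi$ is toroidal. Cutkosky \cite{C} solved it for algebraic $3$--folds, and Ahmadian \cite{A} for locally toroidal morphisms of any dimension. The second step is Oda's conjecture \cite{O}, which says that two nonsingular fans with the same support have a common refinement obtained from each by ordinary star subdivisions. Karu \cite{K} proved a local form of it, and Adiprasito and Pak \cite{AP} a weighted form. Tschinkel and Zhang \cite{TZ} recently proved it in dimension three. An algorithmic approach is described in \cite{DK}.

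The second step seems to ask for more than is needed. Even when $f$ is toric, the centers in (\ref{SF}) need not be torus invariant, and they need not have normal crossings with any divisor. So Oda's conjecture might conceivably fail while every map still has a strong factorization. Our main result rules this out in the K\"ahler category.

\begin{Theorem}\label{Main}
Suppose that every bimeromorphic map of compact K\"ahler manifolds of dimension $n+2$ has a strong factorization. Then Oda's conjecture holds for fans in $\mathbb R^n$.
\end{Theorem}

In particular, a counterexample to Oda's conjecture gives a negative answer to Hironaka's question, with no restriction on the centers. We prove a sharper statement, which applies to one toric map at a time, in Theorem \ref{Toric}. The same method shows that, for compact complex manifolds, the plain existence statements contain the equivariant ones.

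\begin{Theorem}\label{Equiv}
Let $G$ be a finitely generated group or a complex algebraic group, acting algebraically on nonsingular projective varieties $X$ and $Y$.
\begin{enumerate}
\item To each equivariant birational map $f:X\dashrightarrow Y$ one can attach a bimeromorphic map of compact complex manifolds of dimension $\dim X+3$ which has a strong factorization if and only if $f$ has one with $G$--invariant centers.
\item To each equivariant surjective morphism $\varphi:X\to Y$ one can attach a surjective morphism of compact complex manifolds, of dimensions $\dim X+3$ and $\dim Y+3$, with the following property. If it has a toroidalization, then $\varphi$ has one whose centers and divisors are $G$--invariant.
\end{enumerate}
\end{Theorem}

These results fall short of the conjectures themselves. We do not prove Oda's conjecture or strong factorization in dimension four or more, and we do not know whether ``K\"ahler'' can be replaced by ``projective'' in Theorem \ref{Main}.

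The proofs replace $X$ by a flat bundle with fiber $X$, over a base with so few meromorphic functions that every subvariety dominating the base is a flat subbundle. This kind of rigidity over general complex tori is well known; it is used, for instance, by Voisin \cite{V} for coherent sheaves and by Bandman and Zarhin \cite{BZ} for $\PP^1$--bundles. For Theorem \ref{Equiv} we use the Schottky manifolds of Nori \cite{N}; see also L\'arusson \cite{L}. Section \ref{Flat} fixes notation, Section \ref{Tech} shows how sequences of blowups descend to the fiber, and Section \ref{Results} proves the theorems. All varieties are defined over $\C$.

\section{Toric Varieties and Flat Bundles}\label{Flat}

\subsection{Blowups and toroidal morphisms}
A center is a nowhere dense closed submanifold, possibly empty or disconnected. A surjective morphism $\varphi:X\to Y$ of manifolds is \emph{toroidal} with respect to simple normal crossings (SNC) divisors $E\subset Y$ and $D=\varphi^{-1}(E)$ if
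\begin{equation}\label{log}
\varphi^*\Omega^1_Y(\log E)\longrightarrow\Omega^1_X(\log D)
\end{equation}
is injective on every fiber of these vector bundles. Over $\C$ this is equivalent to the description by monomials in \cite[Section 2]{A}; see \cite[Section 3]{Ka}.

\subsection{Fans}
We write $T=(\C^\times)^n$, and $X_\Sigma$ for the toric variety of a fan $\Sigma$ in $\mathbb R^n$. The \emph{ordinary star subdivision} of a nonsingular fan at a cone inserts the sum of the primitive generators of that cone. It corresponds to blowing up an orbit closure \cite[Section 3.3]{CLS}. We call $\Sigma'$ a \emph{blowup} of $\Sigma$ if it is obtained from $\Sigma$ by finitely many such subdivisions.

\begin{Lemma}\label{Proj}
Suppose that any two nonsingular projective fans in $\mathbb R^n$ have a common blowup. Then so do any two nonsingular fans in $\mathbb R^n$ with the same support.
\end{Lemma}

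\begin{proof}
Let $\Sigma$ be a nonsingular fan. By equivariant completion \cite{S} and toric resolution \cite[Theorem 11.1.9]{CLS}, it is a subfan of a complete nonsingular fan $\overline\Sigma$. By the toric Chow lemma \cite[Theorem 6.1.18]{CLS}, $\overline\Sigma$ has a projective refinement $\Pi$. Some blowup $\Sigma'$ of $\overline\Sigma$ refines $\Pi$ \cite{DP}. The morphism $X_{\Sigma'}\to X_{\overline\Sigma}$ is projective, hence so is $X_{\Sigma'}\to X_\Pi$. Thus $\Sigma'$ is projective.

Now let $\Sigma$ and $\Delta$ have the same support, and construct $\Sigma'$ and $\Delta'$ in this way. A common blowup of $\Sigma'$ and $\Delta'$ is a blowup of both $\overline\Sigma$ and $\overline\Delta$. An ordinary star subdivision restricts on a subfan to an ordinary star subdivision or to the identity. So the cones of the common blowup that lie in $|\Sigma|=|\Delta|$ form a common blowup of $\Sigma$ and $\Delta$.
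\end{proof}

\subsection{Twisting}
Let a discrete group $\Gamma$ act holomorphically, freely and properly discontinuously on a connected complex manifold $\Omega$, with compact quotient $B$. Let $\rho$ be an action of $\Gamma$ on a nonsingular projective variety $X$. The \emph{twist} of $X$ is the compact complex manifold
$$
X^\rho=(\Omega\times X)/\Gamma,\qquad \gamma(z,x)=(\gamma z,\rho(\gamma)x).
$$
It is a locally trivial bundle over $B$ with fiber $X$. An invariant closed subset $V\subset X$ gives an analytic subset $V^\rho\subset X^\rho$. Equivariant morphisms can be twisted, and so can equivariant birational maps, by twisting their graphs. Local triviality shows that, for $V$ nonsingular,
\begin{equation}\label{commute}
\mathrm{Bl}_{V^\rho}X^\rho=(\mathrm{Bl}_VX)^\rho.
\end{equation}

\begin{Definition}
The twist $X^\rho$ is \textbf{rigid} if every irreducible closed analytic subset of $X^\rho$ that maps onto $B$ has the form $V^\rho$, for an invariant closed algebraic subset $V\subset X$.
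\end{Definition}

\section{Descent Techniques}\label{Tech}

\subsection{A criterion for rigidity}\label{Crit}
Let $W\subset X^\rho$ be an irreducible closed analytic subset that maps onto $B$. Choose an embedding $X\subset\PP^N$. Let $\widetilde W\subset\Omega\times\PP^N$ be the inverse image of $W$, let $\mathcal J$ be its ideal sheaf, and let $p$ be the projection to $\Omega$. Write $S_d$ for the space of forms of degree $d$ on $\PP^N$, and put
$$
\mathcal I_d=p_*\mathcal J(d)\subset\mathcal O_\Omega\otimes S_d .
$$
We use two theorems of Grauert and Remmert \cite{GR}. First, $\mathcal I_d$ is coherent. Second, over any relatively compact open subset of $\Omega$, the map $p^*\mathcal I_d\to\mathcal J(d)$ is surjective for large $d$.

Outside a nowhere dense analytic subset $A_d\subset\Omega$, the sheaf $\mathcal I_d$ is a subbundle, say of rank $r_d$. It defines a holomorphic map
$$
g_d:\Omega\setminus A_d\longrightarrow\mathrm{Gr}(r_d,S_d).
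$$
Take Pl\"ucker coordinates with respect to the monomial basis of $S_d$, and divide them by one that does not vanish identically on the image of $g_d$. Near any point of $\Omega$, the resulting functions are ratios of minors of a matrix of local sections of $\mathcal I_d$. They are therefore meromorphic on all of $\Omega$. We call these functions, for all $d$, the \emph{Pl\"ucker functions} of $W$.

If $\rho(\gamma)$ is induced by a linear transformation of $\PP^N$, then the invariance of $\widetilde W$ gives
\begin{equation}\label{equivariance}
g_d(\gamma z)=\rho(\gamma)\cdot g_d(z).
\end{equation}

\begin{Lemma}\label{Constant}
If all Pl\"ucker functions of $W$ are constant, then $W=V^\rho$ for an invariant closed algebraic subset $V\subset X$.
\end{Lemma}

\begin{proof}
Each $g_d$ has a constant value $J_d\subset S_d$. Let $V\subset\PP^N$ be the common zero set of all the $J_d$. We show that $\widetilde W=\Omega\times V$.

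Since $W$ is irreducible and maps onto $B$, the nonsingular points of $W$ at which $W\to B$ is a submersion are dense in $W$. Hence $\widetilde W\setminus p^{-1}(A_d)$ is dense in $\widetilde W$. The forms in $J_d$ vanish on this dense subset, so $\widetilde W\subset\Omega\times V$.

Conversely, a local section of $\mathcal I_d$ takes its values in $J_d$ outside $A_d$, and so everywhere by continuity. Thus it vanishes along $\Omega\times V$. Near any given fiber these sections generate $\mathcal J(d)$ for large $d$. Therefore $\Omega\times V\subset\widetilde W$.

Finally, $\widetilde W$ is an invariant subset of $\Omega\times X$, so $V$ is an invariant subset of $X$.
\end{proof}

\subsection{Twists over a complex torus}\label{Torus}
Fix a complex torus $B=\C^2/\Lambda$ whose N\'eron--Severi group is zero, as is the case for a very general lattice $\Lambda$. A curve in a compact K\"ahler surface has nonzero cohomology class, so $B$ contains no curves.

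Choose real numbers $\theta_1,\dots,\theta_n$ such that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbb Q$. Define $\rho:\Lambda\to U(1)^n\subset T$ by sending one basis vector of $\Lambda$ to $(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_n})$ and the others to $1$. No nontrivial character of $T$ is trivial on $\rho(\Lambda)$, so $\rho(\Lambda)$ is Zariski dense in $T$.

\begin{Proposition}\label{RigidTorus}
For every nonsingular projective toric variety $X$ with torus $T$, the twist $X^\rho$ is K\"ahler and rigid.
\end{Proposition}

\begin{proof}
The product of the Euclidean metric on $\C^2$ and a $U(1)^n$--invariant K\"ahler metric on $X$ descends to $X^\rho$.

To prove rigidity, choose the embedding $X\subset\PP^N$ to be equivariant for a diagonal action of $T$. Every Pl\"ucker coordinate is then an eigenvector of $T$. Let $W$ be as in \S\ref{Crit}, and let $h$ be a nonzero Pl\"ucker function of $W$. By (\ref{equivariance}), there is a character $\chi$ of $T$ such that
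$$
h(z+\gamma)=\chi(\rho(\gamma))\,h(z)\qquad\text{for all }\gamma\in\Lambda.
$$
The divisor of $h$ is thus $\Lambda$--invariant, and it descends to $B$. It must be zero because $B$ has no curves, so $h$ is entire. Since $|\chi(\rho(\gamma))|=1$, the function $|h|$ is periodic, and hence bounded. By Liouville's theorem $h$ is constant, and Lemma \ref{Constant} applies.
\end{proof}

\subsection{Twists over a Schottky manifold}\label{Schottky}
We recall Nori's construction \cite{N}, making a special choice of one generator. Fix $k\geqslant0$, and choose pairwise disjoint lines $\ell,\ell_0^\pm,\dots,\ell_k^\pm$ in $\PP^3$. For each $i$, take homogeneous coordinates $[z:w]$, with $z,w\in\C^2$, such that $\ell_i^+=\{w=0\}$ and $\ell_i^-=\{z=0\}$. Put
$$
U_i^+=\{R\|w\|<\|z\|\},\qquad U_i^-=\{R\|z\|<\|w\|\}.
$$
For large $R$, the closures of these $2k+2$ tubes are disjoint from each other and from $\ell$. In the $i$-th coordinate system let
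$$
\gamma_i=\mathrm{diag}(R^2\zeta_1,R^2\zeta_2,\zeta_3,1),
$$
where $\zeta_1,\zeta_2,\zeta_3\in U(1)$ are multiplicatively independent. Then $\gamma_i$ maps the complement of $U_i^-$ onto the closure of $U_i^+$.

The complement $F$ of all the tubes is compact and connected. The $\gamma_i$ freely generate a group $\Gamma$. This group acts freely and properly discontinuously on the connected open set $\Omega=\bigcup_{\gamma\in\Gamma}\gamma F$, and $B=\Omega/\Gamma$ is a compact complex $3$--fold \cite{N,L}.

\begin{Proposition}\label{RigidSchottky}
Let $\rho$ be an action of $\Gamma$ on a nonsingular projective variety $X$ such that $\rho(\gamma_0)$ is the identity. Then $X^\rho$ is rigid.
\end{Proposition}

\begin{proof}
Choose any embedding $X\subset\PP^N$. Let $W$ be as in \S\ref{Crit}, and let $h$ be a Pl\"ucker function of $W$. A meromorphic function on a connected neighborhood of a line in $\PP^3$ is the restriction of a rational function \cite{Ba}. As $\ell\subset\Omega$, the function $h$ is rational.

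By (\ref{equivariance}), $h$ is invariant under $\gamma_0$. Being rational, it is then invariant under the Zariski closure of $\langle\gamma_0\rangle$ in $\mathrm{PGL}_4$. The numbers $R^2\zeta_1,R^2\zeta_2,\zeta_3$ are multiplicatively independent, as one sees by taking arguments. So this closure is the full diagonal torus, which has a dense orbit in $\PP^3$. Hence $h$ is constant, and Lemma \ref{Constant} applies.
\end{proof}

\subsection{Descent of sequences of blowups}
We now suppose that we are in the situation of Proposition \ref{RigidTorus} or of Proposition \ref{RigidSchottky}. Each situation is preserved by blowing up an invariant nonsingular center in $X$. In the first case, this is because such a center is $T$--invariant by Zariski density. A \emph{Zariski open} subset of $B$ will mean the complement of a proper closed analytic subset.

\begin{Proposition}\label{Descent}
Let $M_s\to\cdots\to M_0=X^\rho$ be a sequence of blowups with nonsingular centers, and let $A\subset M_s$ be a closed analytic subset. Then there exist a sequence $X_s\to\cdots\to X_0=X$ of blowups with invariant nonsingular centers, and a Zariski open subset $B^\circ\subset B$, such that:
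\begin{enumerate}
\item the induced bimeromorphic map $M_s\dashrightarrow X_s^\rho$ is an isomorphism over $B^\circ$;
\item over $B^\circ$, this isomorphism takes $A$ to the twist of an invariant closed algebraic subset of $X_s$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We first show that (1) implies (2), after shrinking $B^\circ$. The compact analytic set $A$ has finitely many irreducible components, and their images in $B$ are analytic by Remmert's theorem. Remove from $B^\circ$ those images that are proper subsets of $B$.

Let $A'$ be a component that maps onto $B$. Its inverse image in the graph of $M_s\dashrightarrow X_s^\rho$ has exactly one irreducible component with points over $B^\circ$. The image $W$ of this component in $X_s^\rho$ is an irreducible closed analytic subset. It maps onto $B$, and it agrees with $A'$ over $B^\circ$. Since $X_s^\rho$ is rigid, $W$ is the twist of an invariant closed subset. Taking the union over all $A'$ gives (2).

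We prove (1) by induction on $s$, the case $s=0$ being trivial. Apply (1) and (2) to $M_{s-1}$, with $A$ the center of the last blowup. Over a Zariski open set $B^\circ$, the pair $(M_{s-1},A)$ is identified with $(X_{s-1}^\rho,V^\rho)$, where $V$ is invariant. Locally on $B^\circ$, the set $V^\rho$ is the product of $V$ with an open subset of $B$. So $V$ is nonsingular and nowhere dense. Put $X_s=\mathrm{Bl}_VX_{s-1}$. Then (1) follows from (\ref{commute}).
\end{proof}

\begin{Lemma}\label{Diagrams}
Suppose that $X$ and $Y$ both satisfy the hypotheses of Proposition \ref{RigidTorus}, or both satisfy those of Proposition \ref{RigidSchottky}.
\begin{enumerate}
\item Let $f:X\dashrightarrow Y$ be an equivariant birational map. Then $f^\rho$ has a strong factorization if and only if $f$ has one with invariant centers.
\item Let $\varphi:X\to Y$ be an equivariant surjective morphism. If $\varphi^\rho$ has a toroidalization, then $\varphi$ has one with invariant centers and divisors.
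\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By (\ref{commute}), a factorization of $f$ with invariant centers twists to a factorization of $f^\rho$.

Conversely, let $X^\rho\leftarrow Z\to Y^\rho$ be a strong factorization of $f^\rho$. The two maps $Z\to B$ agree on a dense set, so they are equal. Applying Proposition \ref{Descent} to both arrows, we obtain sequences $X'\to X$ and $Y'\to Y$ of blowups with invariant nonsingular centers, and isomorphisms
$$
(X')^\rho\cong Z\cong(Y')^\rho
$$
over some Zariski open set $B^\circ$. Let $f':X'\dashrightarrow Y'$ be the map induced by $f$, and let $U\subset X'$ be its domain of definition. The composite isomorphism agrees with $(f')^\rho$ on a dense set. By continuity, it does so at every point of $U^\rho$ over $B^\circ$. Its restriction to a fiber is thus a biholomorphic map $X'\to Y'$ extending $f'$. So $f'$ is an isomorphism.

(2) Let $\psi:M\to M'$ be a toroidalization of $\varphi^\rho$, with SNC divisor $\mathcal E\subset M'$. Apply Proposition \ref{Descent} to $M$ and to $(M',\mathcal E)$. Over some $B^\circ$ we have $M=(X')^\rho$, $M'=(Y')^\rho$ and $\mathcal E=E^\rho$. Here $X'\to X$ and $Y'\to Y$ are sequences of blowups with invariant nonsingular centers, and $E\subset Y'$ is an invariant divisor.

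As in (1), restriction to a fiber shows that the induced map $\varphi':X'\dashrightarrow Y'$ is a morphism. Over a small open set $O\subset B^\circ$ we then have $\psi=\mathrm{id}_O\times\varphi'$ and $\mathcal E=O\times E$. Hence $E$ and $(\varphi')^{-1}(E)$ are SNC divisors. The map (\ref{log}) for $\psi$ is the direct sum of the map (\ref{log}) for $\varphi'$ and the identity of $\Omega^1_O$. So $\varphi'$ is toroidal.
\end{proof}

\section{Main Results}\label{Results}

We can now compare the two factorization problems for a single toric map. Condition (2) below shows that, in the projective category, invariance under a finite group already forces a toric solution.

\begin{Theorem}\label{Toric}
Let $\Sigma$ and $\Delta$ be nonsingular projective fans in $\mathbb R^n$, and let $f:X_\Sigma\dashrightarrow X_\Delta$ extend the identity of $T$. Let $\rho$ be as in \S\ref{Torus}. The following are equivalent.
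\begin{enumerate}
\item $\Sigma$ and $\Delta$ have a common blowup.
\item $f$ has a strong factorization whose centers are invariant under the subgroup $H=\{\pm1\}^n$ of $T$.
\item The bimeromorphic map $f^\rho:X_\Sigma^\rho\dashrightarrow X_\Delta^\rho$ of compact K\"ahler manifolds of dimension $n+2$ has a strong factorization.
\end{enumerate}
\end{Theorem}

\begin{proof}
A nonsingular $T$--invariant closed subset of a toric variety is a disjoint union of orbit closures. So (1) says that $f$ has a strong factorization with $T$--invariant centers. Since $\rho(\Lambda)$ is Zariski dense in $T$, Lemma \ref{Diagrams}(1) shows that (1) and (3) are equivalent. Clearly (1) implies (2).

Assume (2), and let $Z=M_s\to\cdots\to M_0=X_\Sigma$ be one of the two sequences. We identify all function fields with $\C(T)$. We claim that for each $i$ there is a blowup $\Sigma_i$ of $\Sigma$ such that $X_{\Sigma_i}\dashrightarrow M_i$ is an open immersion on an open set $U_i$ containing all $T$--fixed points.

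This is clear for $i=0$. Suppose that it holds for $i$, and let $C\subset M_i$ be the next center. Let $q$ be a $T$--fixed point lying on $C$, with toric coordinates $x_1,\dots,x_n$. The ideal of $C$ at $q$ is $H$--stable, so it has a minimal set of generators consisting of eigenfunctions of $H$. Their linear parts are independent, because $C$ is nonsingular.

The group $H$ acts on $x_1,\dots,x_n$ by all changes of sign. So the linear part of each generator $g$ is a nonzero multiple of a single $x_j$. Then $g$ is odd under $x_j\mapsto-x_j$, and hence divisible by $x_j$. Thus $g$ is $x_j$ times a unit, and $C$ coincides near $q$ with an orbit closure.

Let $V$ be the union of these orbit closures, as $q$ varies. Each of them is irreducible, so $V\cap U_i\subset C$. It follows that $V$ and $C$ agree near every fixed point. The singular locus of $V$ is complete and $T$--invariant, and it has no fixed point, so it is empty. We may therefore take $X_{\Sigma_{i+1}}=\mathrm{Bl}_VX_{\Sigma_i}$. Its fixed points lie over fixed points of $X_{\Sigma_i}$, and the claim follows.

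Applying the claim to both sequences, we get blowups $\Sigma'$ of $\Sigma$ and $\Delta'$ of $\Delta$. The local ring of each fixed point of $X_{\Sigma'}$ or $X_{\Delta'}$ is the local ring of a point of $Z$. Let $\sigma\in\Sigma'$ and $\tau\in\Delta'$ be maximal cones whose interiors share a point $u$. The monomial valuation with weight $u$ dominates the local rings of both corresponding fixed points. Since $Z$ is separated, these rings are equal. The characters of $T$ lying in them are $\sigma^\vee\cap\Z^n$ and $\tau^\vee\cap\Z^n$ respectively, so $\sigma=\tau$. Both fans are complete, and therefore $\Sigma'=\Delta'$. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By hypothesis, condition (3) of Theorem \ref{Toric} holds for every pair of nonsingular projective fans in $\mathbb R^n$. So every such pair has a common blowup, and Lemma \ref{Proj} gives Oda's conjecture.
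\end{proof}

\begin{proof}[Proof of Theorem \ref{Equiv}]
If $G$ is finitely generated, let $g_1,\dots,g_k$ be generators. If $G$ is a complex algebraic group, choose $g_1,\dots,g_k$ generating a Zariski dense subgroup. Take the free group $\Gamma$ of \S\ref{Schottky}, and define $\rho(\gamma_0)=1$ and $\rho(\gamma_i)=g_i$ for $i\geqslant1$. The required maps are $f^\rho$ and $\varphi^\rho$.

Lemma \ref{Diagrams} gives both assertions with $\rho(\Gamma)$ in place of $G$, which settles the finitely generated case. In the algebraic case, a closed subset of a $G$--variety that is invariant under $\rho(\Gamma)$ is invariant under $G$. So the first center of each sequence is $G$--invariant, and the action lifts algebraically to its blowup. By induction the same holds for all the centers, and finally for the divisors.
\end{proof}

\begin{Remark}\rm
The base must be nonalgebraic for this method. Over a projective base, a $T$--bundle is trivial on a dense Zariski open set. Every subvariety of the fiber then spreads out to a subvariety dominating the base, and rigidity fails.
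\end{Remark}

\end{document}
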